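\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainconjecture}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}[1]{\langle #1\rangle}

\begin{document}

\title{\large{\textbf{NOWHERE-ZERO 6-FLOWS ON SIGNED GRAPHS\\
WITH FEW DISJOINT UNBALANCED CIRCUITS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Bouchet's $6$-flow conjecture for signed graphs that do
not contain three vertex-disjoint unbalanced circuits, and for
$3$-edge-connected signed graphs that do not contain six. Both
results follow from a signed version of Tutte's theorem on modular
and integer flows. For every modulus and every edge-connectivity we
determine exactly how many disjoint unbalanced circuits it takes
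to obstruct the lifting of a modular flow that satisfies the obvious
necessary condition. The conjecture in its full generality is not
settled here.

\vskip8pt\noindent{\bf Keywords:} signed graph; bidirected graph;
nowhere-zero flow; modular flow; unbalanced circuit
\end{abstract}

\section{Introduction}

A classical theorem of Tutte \cite{Tutte54} states that every
nowhere-zero $\Z_k$-flow on a graph is the reduction modulo $k$ of
a nowhere-zero integer $k$-flow. Most of what we know about integer
flows depends on this fact, since flows are much easier to
construct in a finite group than in the integers. For signed graphs
the theorem fails, already for $k=2$. Every signed eulerian graph
has a nowhere-zero $\Z_2$-flow, whereas M\'a\v cajov\'a and
\v Skoviera \cite{MS} showed that its flow number, when defined, can be $2$,
$3$, or $4$. This failure is the remaining obstacle to the main
problem of the area, posed by Bouchet \cite{Bouchet} in 1983.

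\begin{mainconjecture} {\rm (Bouchet's $6$-Flow Conjecture)}
Every flow-admissible signed graph has a nowhere-zero $6$-flow.
\end{mainconjecture}

Bouchet proved the statement with $216$ in place of $6$. The bound
was lowered to $30$ by Z\'yka \cite{Zyka}, to $12$ by DeVos
\cite{DeVos}, to $11$ by DeVos et al.\ \cite{DLLLZZ}, to $9$ by Han
et al.\ \cite{HLLZ}, and to $8$ by Echeverr\'{\i}a and Henderschedt
\cite{EH}. For $3$-edge-connected graphs the bound $8$ is due to
DeVos, Nurse, and \v S\'amal \cite{DNS}. The modular form of the
conjecture is a theorem: every flow-admissible signed graph has a
nowhere-zero $\Z_6$-flow \cite{DLLLZZ}.

The conjectured value $6$ has been reached under hypotheses of two
kinds. The first kind is high connectivity. It includes
$4$-edge-connected graphs (Raspaud and Zhu \cite{RZ}) and
cyclically $5$-edge-connected cubic graphs (Nurse \cite{Nurse}).
The second kind is closeness to balance. It includes graphs with
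two negative edges (Wang et al.\ \cite{WLZZ}) and graphs with no
two vertex-disjoint unbalanced circuits (Lu et al.\ \cite{LLSSZ}).

The purpose of this paper is to show that connectivity and closeness
to balance enter the problem through a single inequality, and to use this
inequality to extend the range in which the conjecture is known.
Let $\nu(G)$ denote the largest number of pairwise vertex-disjoint
unbalanced circuits in a signed graph $G$, and let $\Phi(G)$ denote
its flow number.

\begin{maintheorem}
Let $G$ be a flow-admissible signed graph. Then
\begin{itemize}
\item[{\rm (a)}] $\Phi(G)\le 6$ whenever $\nu(G)\le 2$;
\item[{\rm (b)}] $\Phi(G)\le 6$ whenever $G$ is $3$-edge-connected
    and $\nu(G)\le 5$;
\item[{\rm (c)}] in general, $G$ can be turned into a signed graph
    with a nowhere-zero $6$-flow by adding at most
    $2\lfloor\nu(G)/3\rfloor$ negative loops, and at most
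    $2\lfloor\nu(G)/6\rfloor$ if $G$ is $3$-edge-connected;
\item[{\rm (d)}] if $\nu(G)\le 2$, and $k=3$ or $k\ge 5$, then $G$
    has a nowhere-zero $k$-flow if and only if it has a
    nowhere-zero $\Z_k$-flow.
\end{itemize}
\end{maintheorem}

Part (a) contains the $6$-flow theorems of \cite{WLZZ} and
\cite{LLSSZ}, and part (d) was known for $\nu(G)\le 1$
\cite{LLSSZ}. These results fall short of the full conjecture, and
they do not lower the general bound $8$.
Theorem~\ref{thm:sharp} shows that the constants $2$ and $5$ are
the best that can be obtained by lifting an arbitrary suitable
$\Z_6$-flow.

The idea of lifting the $\Z_6$-flow of \cite{DLLLZZ} by means of a
matching is due to Nurse \cite{Nurse}. The formulation by factors of
a subdivided graph, the weights on its components, and the use of
the parity of Tutte's deficiency appear in the proof of the $8$-flow
theorem \cite{EH}. We add the observation that only unbalanced
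components can be deficient, together with the resulting sharp bound
for every modulus.

The paper is organised as follows. Section~2 collects the
definitions and the results that we quote. Section~3 contains the
lifting theorem and the examples showing that it is sharp. In
Section~4 we apply it to $6$-flows, and in Section~5 we compare
modular and integer flows.

\medskip

We close this section with some conventions. Graphs are finite, and
loops and parallel edges are allowed. A loop counts twice in the
valency of its vertex, and in every sum over the edges at that
vertex. A \textit{circuit} is a connected $2$-regular graph. For a
set $X$ of vertices, $G[X]$ is the subgraph induced by $X$, and
$d(X)$ is the number of edges with exactly one end in $X$. For a
function $a$ and a set $Y$ we write $a(Y)=\sum_{y\in Y}a(y)$.

\section{Fundamentals of signed graphs and flows}

In a \textit{signed graph} each edge is either positive or
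negative. A circuit is \textit{unbalanced} if it has an odd number
of negative edges, and a subgraph is \textit{unbalanced} if it
contains such a circuit. We say that an edge cut \textit{separates
two unbalanced circuits} if each of its two sides induces an
unbalanced subgraph.

Every positive edge is given an arbitrary direction. Every negative
edge is taken to be \textit{extroverted}, that is, directed away
from both its ends. Let $\xi$ map $E(G)$ into an abelian group $A$.
The \textit{outflow} $\partial\xi(v)$ at a vertex $v$ is the sum of
the values on the half-edges directed out of $v$ minus the sum of
the values on the half-edges directed to $v$. The mapping $\xi$ is
an \textit{$A$-flow} if all outflows are zero, and it is
\textit{nowhere-zero} if it never takes the value $0$. A
\textit{nowhere-zero $k$-flow} is a $\Z$-flow with
$0<|\xi(e)|<k$ for each edge $e$. A signed graph is
\textit{flow-admissible} if it has a nowhere-zero $k$-flow for some
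$k$, and the least such $k$ is its \textit{flow number}.

Let $N$ be the set of negative edges of $G$. Adding the outflows at
all vertices shows that $2\xi(N)=0$ for every $A$-flow $\xi$. We
call $\xi$ \textit{neutral} if $\xi(N)=0$. Thus every integer flow
is neutral, as observed in \cite{MS}, and so is every $\Z_k$-flow
with $k$ odd.

A \textit{lift} of a nowhere-zero $\Z_k$-flow $\phi$ is a
nowhere-zero $k$-flow congruent to $\phi$ modulo $k$. Only neutral
flows can have lifts.

For a $\Z_6$-flow $\phi$ we have $\phi(N)\in\{0,3\}$. Hence $\phi$
is neutral precisely when an even number of negative edges carry an
odd value. Such flows are called balanced
$\Z_2\times\Z_3$-flows in \cite{DLLLZZ}, and Theorem~1.3 of that
paper reads as follows.

\begin{theorem}\label{thm:z6}
{\rm (DeVos et al.\ \cite{DLLLZZ})} Every flow-admissible signed
graph has a neutral nowhere-zero $\Z_6$-flow.
\end{theorem}

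We also need the factor theorem of Tutte \cite{Tutte52} in the
deficiency form due to Lov\'asz \cite{Lovasz}. Let $H$ be a graph,
and let $b$ assign a nonnegative integer to each of its vertices.
For disjoint sets $S,T\subseteq V(H)$, call a component $K$ of
$H-(S\cup T)$ \textit{odd} if $b(V(K))+e(K,T)$ is odd, where
$e(K,T)$ is the number of edges between $K$ and $T$. Let $q(S,T)$
be the number of odd components, and put
\[
\eta(S,T)=b(S)+\sum_{v\in T}\bigl(d_{H-S}(v)-b(v)\bigr)-q(S,T).
\]

\begin{theorem}\label{thm:factor}
{\rm (Tutte \cite{Tutte52}, Lov\'asz \cite{Lovasz})} The minimum of
$\sum_{v\in V(H)}|d_F(v)-b(v)|$ over all spanning subgraphs $F$ of
$H$ equals the maximum of $-\eta(S,T)$ over all pairs of disjoint
sets $S,T\subseteq V(H)$.
\end{theorem}

\section{Lifting modular flows}

Throughout this section $k\ge 2$ is a fixed integer. For an integer
$d$, let $\up{d}$ be the least integer that is at least $d$ and has
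the same parity as $k$.

The next theorem says that a neutral flow can be lifted up to an
error, and that any error is accounted for by disjoint unbalanced
subgraphs with few outgoing edges.

\begin{theorem}\label{thm:lift}
Let $\phi$ be a neutral nowhere-zero $\Z_k$-flow on a connected
signed graph $G$. Then there exist an even integer $D\ge 0$, a
mapping $f\colon E(G)\to\{\pm1,\ldots,\pm(k-1)\}$ congruent to
$\phi$ modulo $k$, and pairwise disjoint sets
$X_1,\ldots,X_m\subseteq V(G)$, possibly with $m=0$, such that
\begin{itemize}
\item[{\rm (a)}] $\sum_{v\in V(G)}|\partial f(v)|=kD$;
\item[{\rm (b)}] $G[X_i]$ is unbalanced and $0<\up{d(X_i)}<k$ for
    each $i$;
\item[{\rm (c)}] $\sum_{i=1}^m\bigl(k-\up{d(X_i)}\bigr)\ge kD$.
\end{itemize}
\end{theorem}

\begin{proof}
We first make all edges negative. Replace each positive edge $e$,
directed from $u$ to $v$, with a path $ux_ev$ of two extroverted
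negative edges. Give $ux_e$ the value $\phi(e)$ and $vx_e$ the value
$-\phi(e)$. We obtain a connected graph $H$ with a nowhere-zero
$\Z_k$-flow. A circuit of $G$ is unbalanced if and only if the
corresponding circuit of $H$ has odd length.

Represent the value of each edge $e$ of $H$ by an integer
$a(e)\in\{1,\ldots,k-1\}$. The sum of these integers at a vertex $v$
is a multiple of $k$, and we denote it by $kb(v)$. In particular,
$b(x_e)=1$ for each subdividing vertex $x_e$.

Let $p$ be the number of positive edges of $G$. Since $\phi$ is
neutral, $a(N)=kt$ for some integer $t$. Therefore
\[
kb(V(H))=2a(E(H))=2k(p+t),
\]
so $b(V(H))$ is even.

Choose a spanning subgraph $F$ of $H$ that minimises
\[
D=\sum_{v\in V(H)}|d_F(v)-b(v)|.
\]
The number $D$ has the same parity as $b(V(H))$, so it is even.
Suppose that $d_F(x_e)\ne 1$ for some subdividing vertex $x_e$.
Adding or deleting one edge at $x_e$ lowers the term of $x_e$ from
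$1$ to $0$, and changes only one other term. That term belongs to a
vertex of $G$ and changes by $1$. We may thus assume that
$d_F(x_e)=1$ for every subdividing vertex.

Set $f(e)=a(e)-k$ for $e\in E(F)$, and $f(e)=a(e)$ for the other
edges of $H$. Then $0<|f(e)|<k$ for each edge $e$, and
\[
\partial f(v)=k\bigl(b(v)-d_F(v)\bigr)
\]
for each vertex $v$. The outflow vanishes at the subdividing
vertices, so $f$ determines a mapping on $E(G)$ with the same
outflows at the vertices of $G$. This mapping is congruent to $\phi$
and satisfies (a).

By Theorem~\ref{thm:factor}, there are disjoint sets
$S,T\subseteq V(H)$ with $\eta(S,T)=-D$. For an edge $e$ that joins
a component $K$ of $H-(S\cup T)$ to $S\cup T$, put
\[
c(e)=\begin{cases}
a(e)&\text{if $e$ has an end in $S$,}\\
a(e)-k&\text{if $e$ has an end in $T$.}
\end{cases}
\]
Define the \textit{weight} $w(K)$ to be the sum of $|c(e)|$ over all
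edges $e$ leaving $K$.

\medskip\noindent
Claim 1. \textit{We have $\sum_K\bigl(k-w(K)\bigr)\ge kD$, where $K$
ranges over the odd components.}

\medskip\noindent
Proof of Claim 1. We expand
\[
k\eta(S,T)+kq(S,T)=kb(S)+\sum_{v\in T}\bigl(kd_{H-S}(v)-kb(v)\bigr)
\]
as a sum over the edges of $H$.
\begin{itemize}
\item An edge $e$ with both ends in $S$ contributes $2a(e)>0$.
\item An edge $e$ with both ends in $T$ contributes $2(k-a(e))>0$.
\item An edge $e$ between $S$ and $T$ contributes $a(e)-a(e)=0$.
\item An edge $e$ between $S\cup T$ and a component contributes
    $|c(e)|$.
\end{itemize}
The remaining edges contribute nothing. Hence $-kD+kq(S,T)$ is at
least the total weight of the odd components. This proves Claim~1.

\medskip\noindent
Claim 2. \textit{If $K$ is an odd component, then
$w(K)\equiv k\pmod 2$. If $K$ is moreover bipartite, then
$w(K)\ge k$.}

\medskip\noindent
Proof of Claim 2. Extend $c$ to the edges of $K$ by setting
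$c(e)=a(e)$. For a vertex $v$ of $K$, the sum of $c$ over the edges
at $v$ equals $kr(v)$, where $r(v)$ is $b(v)$ minus the number of
edges from $v$ to $T$. Since $K$ is odd, the integer $r(V(K))$ is
odd. Each edge of $K$ is counted twice in $kr(V(K))$, and each edge
leaving $K$ is counted once. Therefore
$w(K)\equiv kr(V(K))\equiv k\pmod 2$.

Now let $K$ be bipartite, with partite sets $U_1$ and $U_2$. The
edges of $K$ cancel in $kr(U_1)-kr(U_2)$, so this number is a sum of
terms $\pm c(e)$ over the edges leaving $K$. Its absolute value is
thus at most $w(K)$. It is also an odd multiple of $k$. Hence
$w(K)\ge k$, and Claim~2 is proved.

\medskip

Let $K_1,\ldots,K_m$ be the odd components of weight less than $k$,
and put $X_i=V(K_i)\cap V(G)$. These sets are pairwise disjoint. By
Claim~2, each $K_i$ contains a circuit of odd length, so $G[X_i]$ is
unbalanced.

\medskip\noindent
Claim 3. \textit{For each $i$ we have $0<\up{d(X_i)}\le w(K_i)$.}

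\medskip\noindent
Proof of Claim 3. Suppose that $X_i=V(G)$. We cannot have $K_i=H$,
because $K_i$ is odd while $b(V(H))$ is even. Hence some subdividing
vertex lies in $S\cup T$, and both its edges join it to $K_i$.
Whether it lies in $S$ or in $T$, these two edges contribute exactly
$k$ to $w(K_i)$. This contradicts $w(K_i)<k$.

Thus $X_i$ is a nonempty proper subset of $V(G)$, and $d(X_i)>0$
because $G$ is connected. Each edge of $G$ leaving $X_i$ gives rise
to an edge of $H$ leaving $K_i$, and distinct edges give distinct
edges. Each of the latter contributes at least $1$ to the weight, so
$w(K_i)\ge d(X_i)$. By Claim~2, this improves to
$w(K_i)\ge\up{d(X_i)}$. The proof of Claim~3 is complete.

\medskip

Statement (b) now follows from Claim~3. The odd components other
than $K_1,\ldots,K_m$ contribute nonpositive terms to the sum in
Claim~1, so Claims~1 and~3 together give (c).
\end{proof}

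\begin{corollary}\label{cor:bound}
Let $G$ be a connected signed graph in which every edge cut
separating two unbalanced circuits has at least $\lambda$ edges,
where $\lambda\ge1$. Then the integer $D$ of Theorem~\ref{thm:lift}
is $0$ if $\up{\lambda}\ge k$, and otherwise
\[
D\le 2\left\lfloor\frac{\nu(G)\,(k-\up{\lambda})}{2k}\right\rfloor .
\]
\end{corollary}

\begin{proof}
We may assume that $D>0$, and hence that $D\ge 2$. Every term of the
sum in Theorem~\ref{thm:lift}\,(c) is smaller than $k$, so $m\ge3$.
It follows that the cut around each $X_i$ separates two unbalanced
circuits, whence $\up{\lambda}\le\up{d(X_i)}<k$. Since $m\le\nu(G)$,
we obtain $kD\le\nu(G)(k-\up{\lambda})$. The bound follows because
$D$ is even.
\end{proof}

We can now state exactly when Tutte's theorem survives in signed
graphs, in terms of edge-connectivity and the parameter $\nu$.

\begin{theorem}\label{thm:sharp}
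The following statements are equivalent for all integers $k\ge2$,
$\lambda\ge1$, and $n\ge0$.
\begin{itemize}
\item[{\rm (a)}] Every neutral nowhere-zero $\Z_k$-flow on a
    $\lambda$-edge-connected signed graph $G$ with $\nu(G)\le n$
    has a lift.
\item[{\rm (b)}] $n\,(k-\up{\lambda})<2k$.
\end{itemize}
\end{theorem}

\begin{proof}
$(b)\Rightarrow(a)$ By Corollary~\ref{cor:bound} we have $D=0$, so
the mapping $f$ of Theorem~\ref{thm:lift} is a lift.

\medskip

$(a)\Rightarrow(b)$ Suppose that (b) fails. Then $k-\up{\lambda}$ is
a positive even integer, and we can write $2k=t_1+\cdots+t_m$, where
$m\le n$ and each $t_i$ is a positive even integer not exceeding
$k-\up{\lambda}$. Note that $m\ge3$.

Construct a signed graph $G$ on vertices $z,z_1,\ldots,z_m$ as
follows. Join $z_i$ to $z$ by $k-t_i$ parallel negative edges, each
with value $1$. Attach to $z_i$ one negative loop with value
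$t_i/2$. The graph $G$ is $\lambda$-edge-connected, because
$k-t_i\ge\up{\lambda}$. Its only unbalanced circuits are the loops,
so $\nu(G)=m\le n$.

The outflow is $k$ at each $z_i$ and $(m-2)k$ at $z$, and the values
of all edges add up to $(m-1)k$. We have therefore defined a neutral
nowhere-zero $\Z_k$-flow.

A lift of this flow must arise by subtracting $k$ from the values on
some set $F$ of edges. The outflow at $z_i$ becomes zero only if $F$
omits the loop at $z_i$ and contains exactly one edge $zz_i$. But
then the outflow at $z$ is $(m-2)k-mk\ne0$. Hence there is no lift,
and (a) fails.
\end{proof}

For $k=2$, and for $k=3$ with $\lambda=2$, condition (b) holds for
all $n$. In these two cases we recover the theorems of Xu and Zhang
\cite{XZ} on $2$-flows in signed eulerian graphs and on $3$-flows in
bridgeless signed graphs.

\section{Nowhere-zero 6-flows}

In this section $k=6$. Thus $6-\up{d}$ equals $4$ for $d\in\{1,2\}$,
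equals $2$ for $d\in\{3,4\}$, and is not positive for $d\ge5$. The
following theorem establishes parts (a), (b), and (c) of the Main
Theorem.

\begin{theorem}\label{thm:six}
Every flow-admissible signed graph $G$ can be turned into a signed
graph with a nowhere-zero $6$-flow by adding at most
$2\lfloor\nu(G)/3\rfloor$ negative loops. If $G$ is connected and no
edge cut of size at most $2$ separates two unbalanced circuits, then
$2\lfloor\nu(G)/6\rfloor$ loops suffice.
\end{theorem}

\begin{proof}
The parameter $\nu$ is additive over components, so we may assume
that $G$ is connected. Take the flow provided by
Theorem~\ref{thm:z6}, and let $f$ and $D$ be as in
Theorem~\ref{thm:lift}. Corollary~\ref{cor:bound} with $\lambda=1$
gives $D\le2\lfloor\nu(G)/3\rfloor$. Under the additional hypothesis
we may take $\lambda=3$, which gives $D\le2\lfloor\nu(G)/6\rfloor$.

The outflow of $f$ at each vertex $v$ equals $6j_v$ for some integer
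$j_v$, and $\sum_v|j_v|=D$. Attach $|j_v|$ negative loops to $v$.
Give them the value $-3$ if $j_v>0$, and the value $3$ if $j_v<0$.
All outflows become zero, and we have added exactly $D$ loops.
\end{proof}

The proof of Theorem~\ref{thm:lift} locates the obstruction more
precisely than the parameter $\nu$ does. This gives a necessary
condition for a counterexample which also applies to graphs with
many disjoint unbalanced circuits.

\begin{theorem}\label{thm:counter}
Let $G$ be a connected flow-admissible signed graph with no
nowhere-zero $6$-flow. Then $G$ contains pairwise disjoint vertex
sets $X_1,\ldots,X_m$ such that each $G[X_i]$ is unbalanced, each
$d(X_i)$ is at most $4$, and
\[
m+|\{\,i: d(X_i)\le2\,\}|\ \ge\ 6 .
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:lift} to the flow from Theorem~\ref{thm:z6}.
Since $G$ has no nowhere-zero $6$-flow, we have $D\ge2$. By (b),
each $d(X_i)$ is at most $4$. By (c), the numbers $6-\up{d(X_i)}$
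add up to at least $12$. Dividing by $2$ gives the required
inequality.
\end{proof}

In a cyclically $5$-edge-connected graph there cannot be even two
such sets, so Theorem~\ref{thm:counter} contains the theorem of
Nurse \cite{Nurse}.

Bouchet was led to his conjecture by graphs on nonorientable
surfaces. An embedded graph carries a natural signature, under which
the unbalanced circuits are exactly the one-sided ones. A surface of
nonorientable genus $g$ contains at most $g$ pairwise disjoint
one-sided simple closed curves, so $\nu(G)\le g$ for this signature.
Theorem~\ref{thm:six} therefore has the following consequence.

\begin{corollary}
Let $G$ be a graph embedded in the surface of nonorientable genus
$g$, endowed with the signature of the embedding, and assume that
$G$ is flow-admissible. If $g\le2$, or if $G$ is $3$-edge-connected
and $g\le5$, then $G$ has a nowhere-zero $6$-flow.
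\end{corollary}

\section{Group-valued flows}

It remains to prove part (d) of the Main Theorem.

\begin{theorem}\label{thm:equiv}
Let $G$ be a flow-admissible signed graph with $\nu(G)\le2$, and let
$k=3$ or $k\ge5$. Then $G$ has a nowhere-zero $k$-flow if and only
if it has a nowhere-zero $\Z_k$-flow.
\end{theorem}

\begin{proof}
A nowhere-zero $k$-flow reduces modulo $k$ to a nowhere-zero
$\Z_k$-flow. For the converse, first let $k\in\{3,5\}$. Every
$\Z_k$-flow is then neutral, and $2(k-\up{1})=2k-2<2k$. Hence
Theorem~\ref{thm:sharp}, applied to each component of $G$, provides
a lift. If $k\ge6$, the required flow exists by
Theorem~\ref{thm:six}.
\end{proof}

The values $k=2$ and $k=4$ must be excluded even when $\nu(G)=1$.
For $k=2$ this is shown by the bouquet of three negative loops, and
for $k=4$ by an example in \cite{LLSSZ}.

The hypothesis $\nu(G)\le2$ cannot be relaxed either. Take $K_{1,3}$
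with a negative loop at each leaf, which is the graph constructed in
Theorem~\ref{thm:sharp} for $k=3$ and $\lambda=1$. It is
flow-admissible and has a nowhere-zero $\Z_3$-flow. A nowhere-zero
$3$-flow would have to take the value $\pm2$ on each of the three
bridges, and three such values cannot cancel at the centre.

\end{document}
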